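\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\esse}{\mathbb S}
\newcommand{\Bo}{\mathbb B}
\newcommand{\haus}{\mathcal H}
\newcommand{\rect}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nb}{\overline\nabla}
\newcommand{\limr}{\mathrm{lim}_*\varphi}

\title{\textbf{A sharp bound for the essential spectrum\\ of bounded immersions}}
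\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a relatively compact immersion $\varphi\colon M^m\to N$ with bounded mean curvature, in any Riemannian manifold, has discrete spectrum whenever its limit set $\lim\varphi$ is purely $m$-unrectifiable. This includes the case $\haus^m(\lim\varphi)=0$, conjectured by Bessa, Jorge and Mari, and the part of $\lim\varphi$ lying on a suitably convex barrier may be ignored. For bounded immersions in Euclidean space, in every dimension and codimension, we obtain the sharp inequality
\[
\inf\sigma_\ess\Big(-\Delta+\frac{m^2}{4}|H|^2\Big)\ \ge\ \frac{m^2}{4}\left(\frac{|\esse^m|}{\haus^m(\lim\varphi)}\right)^{2/m}.
\]
We also prove the conjecture of the same authors on the principal eigenvalue of the truncated Laplacian, show that solutions of Plateau's problem have discrete spectrum for every Jordan contour, and construct a complete bounded minimal disk in $\R^3$ which has essential spectrum and is not a covering.
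\end{abstract}

\section{Introduction}

In 1996 N. Nadirashvili \cite{Nad} disproved a conjecture of E. Calabi by producing a complete minimal disk inside a ball of $\R^3$. Many more such surfaces are known today, among them proper ones in arbitrary convex domains \cite{MM,ADFL} and ones bounded by Jordan curves \cite{MN,ADFL}. S.T. Yau \cite{Yau} asked whether surfaces of this kind have discrete spectrum. The answer turns out to depend on the limit set of the immersion $\varphi\colon M^m\to N$,
\[
\lim\varphi=\big\{y\in N:\ \varphi(x_j)\to y\ \text{ for some divergent sequence }\{x_j\}\subset M\big\}.
\]
To the best of our knowledge, the results available so far are the following.
\begin{itemize}
\item[$(i)$] Bessa, Jorge and Montenegro \cite{BJMo} obtained discreteness for complete minimal surfaces that are proper in a ball.
\item[$(ii)$] Bessa, Jorge and Mari \cite{BJM} treated minimal immersions into a bounded $m$-convex subset $D$ of a Cartan--Hadamard manifold. Their hypothesis is $\haus_\Psi(\lim\varphi\cap D)=0$, where the gauge of the Hausdorff measure is $\Psi(t)=t^2|\log t|$ if $m=2$ and $\Psi(t)=t^2$ if $m\ge3$. They also allowed a small mean curvature, with a gauge depending on its size.
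\item[$(iii)$] In \cite{BJM2} the same authors, working in $\R^n$, relaxed the conditions on the mean curvature and on $\partial D$ by means of an eigenvalue estimate for the truncated Laplacian. The gauges are again $t^2|\log t|$ and $t^2$.
\end{itemize}
The exponent $2$ in these criteria does not grow with $m$. Both \cite{BJM} and \cite{BJM2} conjecture that $\haus^m(\lim\varphi\cap D)=0$ is enough. We show that much less is needed. Recall that a set is \emph{purely $m$-unrectifiable} if it meets every Lipschitz image of a compact subset of $\R^m$ in an $\haus^m$-null set.

\begin{theorem}\label{teo_discrete}
Let $\varphi\colon M^m\to N$ be an isometric immersion into a Riemannian manifold, with relatively compact image and bounded mean curvature. If $\lim\varphi$ is purely $m$-unrectifiable, in particular if $\haus^m(\lim\varphi)=0$, then $-\Delta$ has discrete spectrum.

If $\varphi$ is minimal and takes values in a uniformly $m$-convex open set $D$, it suffices that $\lim\varphi\cap D$ be purely $m$-unrectifiable.
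\end{theorem}

\begin{remark}
The curvature and topology of $N$ are arbitrary, and the mean curvature need not be small. The hypothesis puts no bound on the Hausdorff dimension: if $C\subset\R$ is a compact null set of dimension one, then $C^n\subset\R^n$ has dimension $n$ and is purely $m$-unrectifiable. As in \cite{BJM}, $M$ may be incomplete, and operators are understood as Friedrichs extensions from $C^\infty_c(M)$.
\end{remark}

In Euclidean space, Theorem \ref{teo_discrete} is the limiting case of a sharp inequality. Let $H=\frac1m\tr\nabla\di\varphi$ be the mean curvature vector, $H_\infty=\limsup_{x\to\infty}|H(x)|$, and $|\esse^m|$ the volume of the unit $m$-sphere.

\begin{theorem}\label{teo_sharp}
For every bounded isometric immersion $\varphi\colon M^m\to\R^n$,
\begin{equation}\label{eq_sharp}
\inf\sigma_\ess(-\Delta)+\frac{m^2}{4}H_\infty^2\ \ge\ \inf\sigma_\ess\Big(-\Delta+\frac{m^2}{4}|H|^2\Big)\ \ge\ \frac{m^2}{4}\left(\frac{|\esse^m|}{\haus^m(\lim\varphi)}\right)^{2/m}.
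\end{equation}
For each $m$ there is a complete hypersurface, with limit set $\esse^m$, for which both inequalities are equalities.
\end{theorem}

For instance, every bounded minimal surface in $\R^n$ satisfies $\inf\sigma_\ess(-\Delta)\ge4\pi/\haus^2(\lim\varphi)$. We do not determine the best constant within the smaller class of minimal immersions; see Section \ref{sec_sharpness}.

The proof also applies to the bottom of the spectrum. The next statement is due to Exner, Harrell and Loss \cite{EHL} for closed plane curves. It contains Almgren's theorem \cite{Alm} that a closed submanifold with $|H|\le1$ has volume at least $|\esse^m|$.

\begin{corollary}\label{cor_closed}
Every isometric immersion $\varphi\colon M^m\to\R^n$, with $M$ compact or not, satisfies
\[
\inf\sigma\Big(-\Delta+\frac{m^2}{4}|H|^2\Big)\ge\frac{m^2}{4}\left(\frac{|\esse^m|}{\haus^m(\varphi(M))}\right)^{2/m}.
\]
In particular, the round sphere minimizes the first eigenvalue of this operator among closed submanifolds of given volume and arbitrary codimension.
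\end{corollary}

The two main applications in \cite{BJM} concern convex domains and Plateau's problem. In the first we remove the regularity and the uniform convexity of the boundary. In the second we remove the measure hypothesis, so that contours of positive area are allowed.

\begin{corollary}\label{cor_convex}
Let $D\subset\R^n$ be a bounded convex open set whose boundary contains no flat $m$-dimensional disk. If $\varphi\colon M^m\to D$ is minimal and $\lim\varphi\cap D$ is purely $m$-unrectifiable, for example if $\varphi$ is proper in $D$, then $-\Delta$ has discrete spectrum.
\end{corollary}

\begin{corollary}\label{cor_plateau}
Let $m\ge2$ and let $\varphi\colon M^m\to N$ have relatively compact image and bounded mean curvature. If all non-isolated points of $\lim\varphi$ lie on a Jordan curve, then $-\Delta$ has discrete spectrum.
\end{corollary}

Isolated points are permitted here in order to include solutions of Plateau's problem with their branch points removed.

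Our method also settles the analytic conjecture of \cite{BJM2}. Let $\PP_m^-$ be the sum of the $m$ smallest eigenvalues of a symmetric form. For $h\ge0$, let $\bar\mu(\FF_m^-,E)$ be the principal eigenvalue on $E$ of the operator $\FF_m^-[v]=\PP_m^-(D^2v)-h|Dv|$; the definition is recalled in Section \ref{sec_prelim}.

\begin{theorem}\label{teo_trunc}
For every compact $E\subset\R^n$, $1\le m\le n$ and $h\ge0$,
\begin{equation}\label{eq_trunc}
2\sqrt{\bar\mu(\FF_m^-,E)}+h\ \ge\ m\left(\frac{|\esse^m|}{\haus^m(E)}\right)^{1/m}.
\end{equation}
If $E$ lies in an open ball of radius $R$ and $hR<m$, then $\bar\mu(\FF_m^-,E)\ge C\,\haus^m(E)^{-2/m}$, where $C>0$ depends only on $m$ and $hR$.
\end{theorem}

Finally, zero measure cannot be replaced by finite measure in Theorem \ref{teo_discrete}, even for complete minimal disks. The example also answers the Question at the end of \cite{BJM}.

\begin{proposition}\label{prop_disk}
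There is a complete bounded minimal immersion $\varphi$ of an open disk into $\R^3$ such that $\haus^2(\lim\varphi)\le\pi$ and $\inf\sigma_\ess(-\Delta)\le\lambda_1(\Bo^2)$, the first Dirichlet eigenvalue of the flat unit disk. It does not factor through any non-trivial covering map.
\end{proposition}

The proofs rest on an estimate of Alexandrov--Bakelman--Pucci (ABP) type. The use of ABP estimates to bound principal eigenvalues goes back at least to \cite{BNV}. Integration along normal fibres is at the core of the sharp inequalities of Almgren \cite{Alm} and Brendle \cite{Bre}; see \cite{CM,Tsi,XZ} for recent sharp Sobolev and isoperimetric inequalities on submanifolds. Closest to our non-smooth setting is the work of Santilli \cite{San1,San2}, who proved an ABP estimate and Almgren's inequality for closed sets having bounded mean curvature in the viscosity sense of White \cite{Whi}. What we add is the reduction of the essential spectrum to a viscosity inequality on the limit set, and a sharp estimate for that inequality which assumes neither regularity nor finite measure.

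\section{Notation and preliminaries}\label{sec_prelim}

Manifolds are smooth, connected and without boundary, and $M$ is non-compact except in Corollary \ref{cor_closed}. We write $\nb$ for the connection of $N$, or $D$ if $N=\R^n$, and $B_r(A)$ for the open $r$-neighbourhood of $A$. We agree that $\inf\emptyset=+\infty$. For a symmetric form $A$,
\[
\PP_m^-(A)=\min_P\tr_PA,\qquad \PP_m^+(A)=\max_P\tr_PA,
\]
where $P$ ranges over $m$-planes. In particular $\PP_m^-$ is concave. If $\phi$ is a $C^2$ function on $N$, then
\begin{equation}\label{eq_chain}
\Delta(\phi\circ\varphi)=\tr_P\nb\di\phi+m\langle H,\nb\phi\rangle,\qquad P=\di\varphi(TM).
\end{equation}

Given a smooth $q\ge0$ on $M$, let $\lambda^*_q(U)$ be the infimum of $\int(|\nabla f|^2+qf^2)/\int f^2$ over $0\neq f\in C_c^\infty(U)$. As in \cite{BJM}, we use Persson's formula \cite{Per} for the Friedrichs extension:
\begin{equation}\label{eq_persson}
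\inf\sigma_\ess(-\Delta+q)=\sup_{K\subset M\text{ compact}}\lambda_q^*(M\setminus K).
\end{equation}

\begin{definition}
We call \emph{rectifiable} a countable union of Lipschitz images of compact subsets of $\R^m$. For any set $E$ we put
\[
\rect^m(E)=\sup\big\{\haus^m(E\cap\Sigma):\Sigma\text{ rectifiable}\big\},\qquad
\Lambda_m(E)=\frac{m^2}{4}\left(\frac{|\esse^m|}{\rect^m(E)}\right)^{2/m}\in[0,+\infty].
\]
\end{definition}

Here $\haus^m$ is normalized to be Lebesgue measure on $\R^m$. Clearly $\rect^m\le\haus^m$, and $\Lambda_m(E)=+\infty$ exactly when $E$ is purely $m$-unrectifiable. The supremum is attained by the union $\Sigma$ of a maximizing sequence. If it is finite, then $E\setminus\Sigma$ is purely $m$-unrectifiable.

We next single out the points of the limit set that will not count.

\begin{definition}
Suppose $H_\infty<\infty$. A point $y\in\lim\varphi$ is a \emph{barrier point} if there is a $C^2$ function $F$ near $y$ whose restriction to $\lim\varphi$ has a local maximum at $y$, and such that
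\[
\PP_m^-\big(\nb\di F(y)\big)>mH_\infty|\nb F(y)|.
\]
We denote by $\limr$ the set of the remaining points of $\lim\varphi$. If $H_\infty=\infty$, we set $\limr=\lim\varphi$.
\end{definition}

\begin{example}\label{ex_barrier}
$(a)$ Following \cite{BJM}, an open set $D$ is uniformly $m$-convex with data $(F,c)$ if $F\in C^2(N)$ is negative on $D$, vanishes on $\partial D$, and $\PP^-_m(\nb\di F)\ge c>0$ on $D$. This is the sense in which bounded $m$-convex sets are used there. Let $\varphi(M)\subset D$ and $m\|H\|_\infty\|\nb F\|_{L^\infty(D)}<c$. Then every point of $\lim\varphi\cap\partial D$ is a barrier point, so $\limr\subset\lim\varphi\cap D$.

$(b)$ Suppose that $m<\dim N$ and that, near $y$, the limit set lies on one side of a smooth hypersurface $S\ni y$. Suppose also that the second fundamental form towards that side satisfies $\PP_m^-(\mathrm{II}_S)(y)>mH_\infty$. Let $d$ be the signed distance from $S$, positive on that side. At $y$, the function $F=-d+td^2$ has unit gradient and Hessian $\mathrm{II}_S\oplus2t$. Taking $t$ large, we see that $y$ is a barrier point. This covers the boundary condition of \cite{BJM2}.

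$(c)$ An isolated point $y$ of $\lim\varphi$ is a barrier point, with $F=\dist(\cdot,y)^2$.
\end{example}

Set $\FF^+_m[v]=\PP_m^+(D^2v)+h|Dv|=-\FF_m^-[-v]$. Up to a change of sign, \cite{BJM2} defines $\bar\mu(\FF_m^-,E)$ as the supremum of the numbers $c$ with the following property: there are an open set $\Omega\supset E$ and a positive lower semicontinuous $v$ on $\overline\Omega$ such that $\FF_m^+[v]+cv\le0$ in $\Omega$ in the viscosity sense. The conjecture in \cite{BJM2} is stated for a variant $\mu\ge\bar\mu$, so it follows from Theorem \ref{teo_trunc}.

Besides the area formula, we shall need two classical results.
\begin{itemize}
\item \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vil}. If $\psi\colon\R^n\to\R$ is convex, then at almost every $\xi$ it is differentiable and there is a symmetric matrix $S\ge0$ with
\begin{equation}\label{eq_alex}
\begin{aligned}
\psi(\xi+\eta)&=\psi(\xi)+\langle D\psi(\xi),\eta\rangle+\tfrac12\langle S\eta,\eta\rangle+o(|\eta|^2),\\
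D\psi(\xi+\eta)&=D\psi(\xi)+S\eta+o(|\eta|)\quad\text{wherever the left side exists.}
\end{aligned}
\end{equation}
\item \emph{The coarea formula} \cite[3.2.22]{Fed}. Let $W\subset\R^n$ be a bounded Borel set, $Y\subset\R^n$ a Borel subset of a rectifiable set with $\haus^m(Y)<\infty$, and $T\colon W\to Y$ a Lipschitz map. Let $J_mT$ be the product of the $m$ largest singular values of its approximate differential. Then, for bounded Borel $g$,
\begin{equation}\label{eq_coarea}
\int_Wg\,J_mT\,\di\xi=\int_Y\int_{T^{-1}(x)}g\,\di\haus^{n-m}\,\di\haus^m(x).
\end{equation}
\end{itemize}

\section{The general theorem and its proof}

In view of Example \ref{ex_barrier}, the next result contains Theorem \ref{teo_discrete} and the inequalities \eqref{eq_sharp}. It also contains the discreteness theorems and the geometric conjectures of \cite{BJM,BJM2} for bounded immersions.

\begin{theorem}\label{teo_general}
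Let $\varphi\colon M^m\to N$ be an isometric immersion with relatively compact image.
\begin{itemize}
\item[$(A)$] If $H_\infty<\infty$ and $\limr$ is purely $m$-unrectifiable, then $-\Delta$ has discrete spectrum.
\item[$(B)$] If $N=\R^n$, then
\[
\inf\sigma_\ess(-\Delta)+\frac{m^2}{4}H_\infty^2\ \ge\ \inf\sigma_\ess\Big(-\Delta+\frac{m^2}{4}|H|^2\Big)\ \ge\ \Lambda_m(\limr).
\]
\end{itemize}
\end{theorem}

Let us outline the argument. In \cite{BJM,BJM2} one adds up barriers attached to the balls of a covering of $\lim\varphi$. A ball of radius $r$ costs at least a multiple of $r^2$, and this explains the gauges found there. We go in the opposite direction. If there is essential spectrum, the first eigenfunctions of domains escaping to infinity have a non-zero upper limit $u$ in the ambient space, which vanishes outside $\limr$. The function $w=-\log u$ satisfies a differential inequality involving $\PP_m^-$. This forces the gradient of its Legendre transform, which takes values in $\{u>0\}$, to have rank at least $m$ almost everywhere. The coarea formula then bounds the size of $\{u>0\}$ from below.

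\subsection*{The fundamental lemma}

The sharp constant comes from the following identity, whose point is that the right side depends neither on $\Pi$ nor on $\zeta$.

\begin{lemma}\label{lem_identity}
Let $\lambda>0$, let $\Pi\subset\R^n$ be an affine $k$-plane and let $\zeta\in\Pi$. Then
\[
\int_\Pi\frac{\big(\lambda+|\xi|^2-|\xi-\zeta|^2\big)_+^m}{(\lambda+|\xi|^2)^{m+k/2}}\,\di\haus^k(\xi)=c_k,
\qquad\text{where }\ c_k=\int_{\R^k}\frac{\di y}{(1+|y|^2)^{m+k/2}},\quad c_0=1.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is obvious. Otherwise, let $p$ be the point of $\Pi$ closest to the origin and write $\xi=p+(\lambda+|p|^2)^{1/2}y$, with axes chosen so that $\zeta$ corresponds to $y=be_1$. The integral becomes
\[
\int_{\R^k}\frac{(1-b^2+2by_1)_+^m}{(1+|y|^2)^{m+k/2}}\,\di y,
\]
which is $c_k$ for $b=0$. Integrate in $y_2,\dots,y_k$ and put $y_1=\sinh s$. Up to a factor independent of $b$, we get
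\[
\int_\R\frac{\big(1+y_1^2-(y_1-b)^2\big)_+^m}{(1+y_1^2)^{m+1/2}}\,\di y_1=\int_\R\big(1-\theta_b(s)^2\big)_+^m\,\di s,
\qquad\theta_b(s)=\frac{\sinh s-b}{\cosh s}.
\]
For $\beta>0$, the inequality $|\theta_b(s)|<\tanh\beta$ is equivalent to
\[
\sinh(s-\beta)<b\cosh\beta<\sinh(s+\beta).
\]
It therefore defines an interval of length $2\beta$, whatever $b$ is. So the distribution function of the last integrand does not depend on $b$, and neither does its integral.
\end{proof}

\begin{lemma}\label{lem_fund}
Let $1\le m\le n$ and $\lambda\in[0,\infty)$. Let $w\colon\R^n\to[0,+\infty]$ be lower semicontinuous, with $Z=\{w<+\infty\}$ non-empty and bounded. Suppose that
\begin{equation}\label{eq_visc}
\PP_m^-\big(D^2f(x)\big)\le\lambda+|Df(x)|^2
\end{equation}
whenever $x\in Z$, $f$ is $C^2$ near $x$, and $w-f$ has a local minimum at $x$. Then $\lambda\ge\Lambda_m(Z)$.
\end{lemma}

\begin{proof}
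The hypothesis persists if $\lambda$ is increased, so we may assume $\lambda>0$. We may also assume $\rect^m(Z)<\infty$. Note that $Z$ is $\sigma$-compact. Set $k=n-m$ and
\[
\psi(\xi)=\max_{x\in Z}\big(\langle x,\xi\rangle-w(x)\big).
\]
The maximum exists by semicontinuity, and $\psi$ is finite and convex. Let $G\subset\R^n$ be a Borel set of full measure on which \eqref{eq_alex} holds. For $\xi\in G$ put $T(\xi)=D\psi(\xi)$, and let $s_1(\xi)\ge\dots\ge s_n(\xi)\ge0$ be the eigenvalues of $S=S(\xi)$. Every maximizer in the definition of $\psi(\xi)$ is a subgradient at $\xi$, hence equals $T(\xi)$. Thus $T$ maps $G$ into $Z$. Write $G_x=\{\xi\in G:T(\xi)=x\}$.

\medskip
\noindent\emph{Step 1: the dual inequality.} Let $\xi\in G_x$, $\eps>0$ and $S_\eps=S(\xi)+\eps I$. For small $z$ take $\eta=S_\eps^{-1}z$. By \eqref{eq_alex} and $\psi(\xi)=\langle x,\xi\rangle-w(x)$,
\begin{equation}\label{eq_jet}
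w(x+z)\ \ge\ \langle x+z,\xi+\eta\rangle-\psi(\xi+\eta)\ \ge\ w(x)+\langle\xi,z\rangle+\tfrac12\langle S_\eps^{-1}z,z\rangle.
\end{equation}
Hence \eqref{eq_visc} gives $\sum_{a=1}^m(s_a+\eps)^{-1}\le\lambda+|\xi|^2$. Letting $\eps\to0$ we find that $s_m>0$ on $G$, and
\[
\tau(\xi):=\sum_{a=1}^m\frac1{s_a(\xi)}\le\lambda+|\xi|^2.
\]
More generally, let $\xi_1,\dots,\xi_l\in G_x$ and let $t_i\ge0$ have sum $1$. Take the corresponding convex combination of the inequalities \eqref{eq_jet}, apply \eqref{eq_visc}, use the concavity of $\PP_m^-$ and let $\eps\to0$. The result is
\begin{equation}\label{eq_comb}
\sum_it_i\,\tau(\xi_i)\le\lambda+\Big|\sum_it_i\xi_i\Big|^2.
\end{equation}

\noindent\emph{Step 2: the fibres.} We claim that each non-empty $G_x$ lies in an affine $k$-plane $\Pi_x$, and that there is $\zeta_x\in\Pi_x$ with
\begin{equation}\label{eq_fibre}
\tau(\xi)\le\lambda+|\xi|^2-|\xi-\zeta_x|^2\qquad\text{for all }\xi\in G_x.
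\end{equation}
If $\xi,\xi'\in G_x$, the convex function $\psi$ agrees at $\xi$ and $\xi'$ with its affine minorant $\langle x,\cdot\rangle-w(x)$. It is then affine on the segment between them, so $\xi'-\xi\in\ker S(\xi)$. This kernel has dimension at most $k$ by Step 1, which yields $\Pi_x$.

Let $\mathcal C\subset\Pi_x\times\R$ be the closed convex hull of $\{(\xi,\tau(\xi)):\xi\in G_x\}$. By \eqref{eq_comb}, the function $e(\xi,t)=\lambda+|\xi|^2-t$ is non-negative on $\mathcal C$. Since
\[
e(\xi,t)+e(\xi',t')-2e\Big(\frac{\xi+\xi'}2,\frac{t+t'}2\Big)=\frac12|\xi-\xi'|^2,
\]
a minimizing sequence for $e$ on $\mathcal C$ converges in $\xi$, and therefore also in $t$. Let $(\zeta_x,t_0)\in\mathcal C$ be its limit. Differentiating along segments of $\mathcal C$ we get, for all $(\xi,t)\in\mathcal C$,
\[
t\le t_0+2\langle\zeta_x,\xi-\zeta_x\rangle\le\lambda+|\zeta_x|^2+2\langle\zeta_x,\xi-\zeta_x\rangle=\lambda+|\xi|^2-|\xi-\zeta_x|^2.
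\]

\noindent\emph{Step 3: only the rectifiable part of $Z$ matters.} Choose a rectifiable $\Sigma$ with $\haus^m(Z\cap\Sigma)=\rect^m(Z)$, so that $Z\setminus\Sigma$ is purely $m$-unrectifiable. We claim that $T(\xi)\in\Sigma$ for almost every $\xi$.

Since $T$ is bounded and satisfies \eqref{eq_alex}, $G$ is the increasing union of the relatively closed sets
\[
G^l=\big\{\xi\in G:\ |T(\xi')-T(\xi)|\le l|\xi'-\xi|\ \text{ for all }\xi'\in G\big\},\qquad l=1,2,\dots
\]
On $G^l$ the map $T$ agrees with a Lipschitz map defined on $\R^n$. Put $A=G^l\setminus T^{-1}(\Sigma)$. For a set $I$ of $m$ indices, let $\pi_I$ be the projection onto the coordinate plane $\R^I$, and $S_I$ the corresponding principal submatrix of $S$. If $P$ is a translate of $\R^I$, then $T(A\cap P)$ lies both in a rectifiable set and in $Z\setminus\Sigma$, so it is $\haus^m$-null. The area formula for $\pi_I\circ T$ gives $\det S_I=0$ almost everywhere on $A\cap P$. By Fubini's theorem, $\det S_I=0$ almost everywhere on $A$, for every $I$. On the other hand $\sum_I\det S_I\ge s_1\cdots s_m>0$ on $G$. Hence $A$ is null, and the claim follows.

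\medskip
\noindent\emph{Step 4: integration.} Let $W_l=G^l\cap T^{-1}(\Sigma)\cap B_l(0)$ and $\rho(\xi)=(\lambda+|\xi|^2)^{-m-k/2}$. Almost everywhere on $W_l$ we have $J_mT=s_1\cdots s_m\ge(m/\tau)^m$, by the inequality between arithmetic and geometric means. Therefore \eqref{eq_coarea}, \eqref{eq_fibre} and Lemma \ref{lem_identity} give
\[
m^m\int_{W_l}\rho\ \le\ \int_{W_l}\rho\,\tau^mJ_mT
=\int_{Z\cap\Sigma}\int_{W_l\cap G_x}\rho\,\tau^m\,\di\haus^k\,\di\haus^m(x)\ \le\ c_k\,\rect^m(Z).
\]
By Step 3 the sets $W_l$ increase to a set of full measure. Integrating first in $k$ of the variables, and then using stereographic projection,
\[
\int_{\R^n}\rho=c_k\int_{\R^m}\frac{\di p}{(\lambda+|p|^2)^m}=c_k\frac{|\esse^m|}{(4\lambda)^{m/2}}.
\]
Thus $m^m|\esse^m|\le(4\lambda)^{m/2}\rect^m(Z)$, which is the assertion.
\end{proof}

We shall also use a version with a gradient term.

\begin{lemma}\label{lem_drift}
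Let $\lambda,h\in[0,\infty)$ and let $u\colon\R^n\to[0,1]$ be upper semicontinuous, with $Z=\{u>0\}$ non-empty and bounded. Suppose that $\PP_m^+(D^2\phi)+h|D\phi|+\lambda u\ge0$ at $x$ whenever $\phi$ is $C^2$ near $x\in Z$ and $u-\phi$ has a local maximum at $x$. Then $(\sqrt\lambda+h/2)^2\ge\Lambda_m(Z)$.
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. Put $w=-\log u$. If $w-f$ has a local minimum at $x\in Z$ and $\phi=u(x)e^{f(x)-f}$, then $u-\phi$ has a local maximum at $x$, and at that point
\begin{equation}\label{eq_log}
D\phi=-u\,Df,\qquad D^2\phi=u\,(Df\otimes Df-D^2f).
\end{equation}
Consequently
\[
\PP_m^-(D^2f)\le\lambda+h|Df|+|Df|^2\le\kappa\big(\lambda+|Df|^2\big),\qquad\kappa=1+\frac h{2\sqrt\lambda}.
\]
So Lemma \ref{lem_fund} applies to $\kappa w$, with $\kappa^2\lambda=(\sqrt\lambda+h/2)^2$ in place of $\lambda$.
\end{proof}

\subsection*{An eigenfunction on the limit set}

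Let $\varphi\colon M\to N$ have relatively compact image, let $q\ge0$ be smooth, and suppose that $\lambda=\inf\sigma_\ess(-\Delta+q)$ is finite. Fix an exhaustion $\{K_j\}$ of $M$ by compact sets. By \eqref{eq_persson} there are smooth connected domains $\Omega_j\Subset M\setminus K_j$ on which the first Dirichlet eigenvalue of $-\Delta+q$ satisfies $\lambda_j\le\lambda+1/j$. Let $u_j$ be the positive first eigenfunction with $\max u_j=1$. For $y\in N$ define
\begin{equation}\label{eq_u}
u(y)=\lim_{i\to\infty}\ \sup\big\{u_j(x):\ j\ge i,\ x\in\overline\Omega_j,\ \dist(\varphi(x),y)<1/i\big\},
\end{equation}
with $\sup\emptyset=0$. This is a version of the half-relaxed limit of Barles and Perthame, see \cite[Section 6]{CIL}. The function $u$ is upper semicontinuous. It has maximum $1$ because $\overline{\varphi(M)}$ is compact, and $Z=\{u>0\}$ is contained in $\lim\varphi$ because the $\Omega_j$ leave every compact set.

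\begin{lemma}\label{lem_limit}
Let $y\in Z$, let $\phi$ be $C^2$ near $y$, and suppose that the restriction of $u-\phi$ to $Z$ has a local maximum at $y$. Then there is an $m$-plane $P\subset T_yN$ such that the following hold at $y$.
\begin{itemize}
\item[$(a)$] If $H_\infty<\infty$, then $\ \tr_P\nb\di\phi+mH_\infty|\nb\phi|+\lambda u\ge0$.
\item[$(b)$] If $q=\frac{m^2}4|H|^2$, then $\ \tr_P\nb\di\phi+u^{-1}|(\nb\phi)^\perp|^2+\lambda u\ge0$, where $\perp$ denotes the component orthogonal to $P$.
\end{itemize}
Moreover, $Z\subset\limr$.
\end{lemma}

\begin{proof}
Since $u(y)>0$ and $u=0$ off $Z$, the point $y$ is a local maximum of $u-\phi$ in $N$. After adding $\dist(\cdot,y)^4$ to $\phi$, it is the only maximum point on a small compact ball $\overline B$ centred at $y$. Along a subsequence there are $x_j\in\overline\Omega_j$ with $\varphi(x_j)\to y$ and $u_j(x_j)\to u(y)$. Let $z_j$ maximize $u_j-\phi\circ\varphi$ on the compact set $\overline\Omega_j\cap\varphi^{-1}(\overline B)$. Comparing $z_j$ with $x_j$ and using \eqref{eq_u}, we see that each cluster point $y'$ of $\varphi(z_j)$ satisfies $(u-\phi)(y')\ge(u-\phi)(y)$. Hence $\varphi(z_j)\to y$ and $u_j(z_j)\to u(y)>0$.

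For large $j$, then, $z_j$ is an interior maximum point. With $P_j=\di\varphi(T_{z_j}M)$, formula \eqref{eq_chain} gives
\[
(q-\lambda_j)u_j=\Delta u_j\le\tr_{P_j}\nb\di\phi+m\langle H,\nb\phi\rangle\qquad\text{at }z_j.
\]
We may assume that $P_j\to P$. Since $q\ge0$ and $\{z_j\}$ diverges, we obtain $(a)$. Since $H$ is orthogonal to $P_j$,
\[
m\langle H,\nb\phi\rangle\le\frac{m^2}4|H|^2u_j+\frac{|(\nb\phi)^{\perp}|^2}{u_j}\qquad\text{at }z_j,
\]
where $\perp$ refers to $P_j$. This gives $(b)$.

Now suppose that some $y\in Z$ is a barrier point, with function $F$. Subtract $F(y)+\dist(\cdot,y)^4$ from $F$. Then there are a compact ball $\overline B$ centred at $y$ and $c,\delta>0$ such that $F\le0$ on $\lim\varphi\cap\overline B$, $F\le-\delta$ on $\lim\varphi\cap\partial B$, and
\[
\PP_m^-(\nb\di F)-mH_\infty|\nb F|\ge c\qquad\text{on }\overline B.
\]
For $t>1/\delta$, the maximum of $u+tF$ on $\lim\varphi\cap\overline B$ is at least $u(y)>0$, so it is attained at a point of $Z\cap B$. There, $(a)$ with $\phi=-tF$ gives $tc\le\lambda$. This is false for large $t$.
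\end{proof}

\subsection*{Proof of Theorem \ref{teo_general}}

We begin with $(B)$. The first inequality is immediate from \eqref{eq_persson}. For the second, take $q=\frac{m^2}4|H|^2$ and assume that $\lambda=\inf\sigma_\ess(-\Delta+q)$ is finite. Let $u$ be given by \eqref{eq_u} and put $w=-\log u$. If $w-f$ has a local minimum at $x\in Z$, we apply Lemma \ref{lem_limit}$(b)$ to $\phi=u(x)e^{f(x)-f}$. By \eqref{eq_log},
\[
\PP_m^-(D^2f)\le\tr_PD^2f\le\lambda+|(Df)^\top|^2+|(Df)^\perp|^2=\lambda+|Df|^2\qquad\text{at }x.
\]
Lemma \ref{lem_fund} and the inclusion $Z\subset\limr$ yield $\lambda\ge\Lambda_m(Z)\ge\Lambda_m(\limr)$.

To prove $(A)$, suppose that $\lambda=\inf\sigma_\ess(-\Delta)$ is finite, and construct $u$ with $q=0$. By Lemma \ref{lem_limit}, $Z\subset\limr$, so $Z$ is purely $m$-unrectifiable. Nash's theorem \cite{Nash} provides an isometric embedding $\iota\colon N\to\R^{n}$ for some $n$. On the compact set $\overline{\varphi(M)}$, the map $\iota$ is bi-Lipschitz and has bounded second fundamental form. Thus $\iota(Z)$ is purely $m$-unrectifiable, and $\iota\circ\varphi$ has bounded mean curvature. The function \eqref{eq_u} built from $\iota\circ\varphi$ and the same $u_j$ is $u\circ\iota^{-1}$, extended by zero. By Lemma \ref{lem_limit}$(a)$ for $\iota\circ\varphi$, it satisfies the hypothesis of Lemma \ref{lem_drift} with a finite $h$. Hence $\Lambda_m(\iota(Z))<\infty$, a contradiction.\qed

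\subsection*{Proofs of the corollaries and of Theorem \ref{teo_trunc}}

\begin{proof}[Proof of Corollary \ref{cor_closed}]
Let $\Omega\Subset M$ be a smooth connected domain, with $\Omega=M$ if $M$ is closed. Let $\lambda$ be the first eigenvalue of $-\Delta+\frac{m^2}4|H|^2$ on $\Omega$, with Dirichlet conditions if there is a boundary. Use the constant sequence $\Omega_j=\Omega$ in \eqref{eq_u}, so that $Z=\varphi(\Omega)$. The proof of Lemma \ref{lem_limit}$(b)$ does not use the divergence of the domains. As above, we get $\lambda\ge\Lambda_m(\varphi(\Omega))\ge\Lambda_m(\varphi(M))$. Now take the infimum over $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_convex}]
Suppose that $\lambda=\inf\sigma_\ess(-\Delta)<\infty$ and construct $u$ with $q=0$. By Lemmas \ref{lem_limit}$(a)$ and \ref{lem_drift}, $Z$ is not purely $m$-unrectifiable, so it contains a point $y\in\partial D$. Let $\ell$ be an affine function, positive on $D$, with $\ell(y)=0$. The convex set $\overline D\cap\{\ell=0\}$ has dimension less than $m$. If $d$ is the distance from its affine hull, then $\PP_m^-(D^2d^2)\ge2$.

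Fix $t>\lambda/2$. By compactness, $\max_{\overline D}(td^2-s\ell)<u(y)$ for large $s$. The maximum of $u+td^2-s\ell$ on $\overline D$ is at least $u(y)$, so it is attained in $Z$. Lemma \ref{lem_limit}$(a)$ with $\phi=s\ell-td^2$ gives $2t\le\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_plateau}]
By Nash's theorem we may assume $N=\R^n$. Suppose that $\lambda=\inf\sigma_\ess(-\Delta)<\infty$ and construct $u$ with $q=0$. By Example \ref{ex_barrier}$(c)$, $Z$ lies in the Jordan curve $\Gamma$. Set $h=mH_\infty$ and $t=\lambda+1$, and fix $\delta>0$ with $2h\delta\le1$ and $2t\delta^2\le1$. Choose $y$ with $u(y)=1$, and a closed arc $\gamma\subset\Gamma\cap B_\delta(y)$ containing $y$, with endpoints $a,b\ne y$.

For $0<r=|x-a|<2\delta$ let $g_a(x)=\int_r^{2\delta}s^{-1}e^{hs}\,\di s$, and define $g_b$ likewise. If $P$ is an $m$-plane and $\sigma\in[0,1]$ is the squared length of the projection of $Dr$ on $P$, then
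\[
\tr_PD^2g_a+h|Dg_a|=\frac{e^{hr}}{r^2}\big[(2-hr)\sigma-m+hr\big]\le\frac{e^{hr}}{r^2}(2-m)\le0.
\]
Hence, for $\eps>0$, the function $\phi=\eps(g_a+g_b)-t|x-y|^2$ satisfies
\[
\PP_m^+(D^2\phi)+h|D\phi|\le-2t(m-h\delta)<-\lambda\qquad\text{on }\gamma\setminus\{a,b\}.
\]
Since $\phi\to+\infty$ at $a$ and $b$, the function $u-\phi$ has a maximum point $z$ on $\gamma\setminus\{a,b\}$, which is relatively open in $\Gamma$. For small $\eps$ we have $u(z)\ge1-\phi(y)-t\delta^2>0$. This contradicts Lemma \ref{lem_limit}$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_trunc}]
Write $\bar\mu=\bar\mu(\FF_m^-,E)\ge0$, assume it is finite, and fix $\lambda>\bar\mu$. We produce a subsolution supported in $E$ by Perron's method, in the spirit of \cite{BCPR}. Let $U_j=B_{1/j}(E)$. Let $\mathcal S_j$ be the family of upper semicontinuous $v\colon\R^n\to[0,\infty)$ that vanish off $\overline U_j$ and satisfy $\FF_m^+[v]+\lambda v+1\ge0$ on $\R^n$ in the viscosity sense. It contains $0$.

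Suppose that $\mathcal S_j$ is uniformly bounded. Then the upper semicontinuous envelope $V$ of its supremum is its largest element. By maximality, the lower semicontinuous envelope $V_*$ satisfies $\FF_m^+[V_*]+\lambda V_*+1\le0$ in $U_j$. These two facts are Lemmas 4.2 and 4.4 of \cite{CIL}, whose proofs use continuity and degenerate ellipticity of the operator, and no monotonicity in $v$. The positive function $V_*+1/\lambda$ then shows that $\bar\mu\ge\lambda$, which is false.

So we can pick $v_j\in\mathcal S_j$ with $\max v_j\ge j$. The functions $u_j=v_j/\max v_j$ satisfy $\FF_m^+[u_j]+\lambda u_j\ge-1/j$. Their upper half-relaxed limit $u$ has maximum $1$, vanishes off $E$, and satisfies $\FF_m^+[u]+\lambda u\ge0$ by the stability of subsolutions \cite[Section 6]{CIL}. Lemma \ref{lem_drift} gives $(\sqrt\lambda+h/2)^2\ge\Lambda_m(E)$. Letting $\lambda\downarrow\bar\mu$ we obtain \eqref{eq_trunc}, even with $\rect^m$ in place of $\haus^m$.

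If $E\subset B_R(x_0)$ and $hR<m$, the function $R^2-|x-x_0|^2$ on a slightly smaller ball gives the known bound $\bar\mu\ge2(m-hR)/R^2$, see \cite{BGI}. Using it to estimate $h$ in \eqref{eq_trunc}, we conclude that
\[
\bar\mu\ \ge\ \left(1+\frac{hR}{\sqrt{8(m-hR)}}\right)^{-2}\Lambda_m(E).\qedhere
\]
\end{proof}

\section{Sharpness and open questions}\label{sec_sharpness}

We first complete the proof of Theorem \ref{teo_sharp}.

\begin{example}[Equality in \eqref{eq_sharp}]
For $m=1$ take the universal covering of the unit circle. For $m\ge2$ we join infinitely many copies of $\esse^m\subset\R^{m+1}$ by small necks on which $|H|\le1+o(1)$.

Fix $e\in\esse^m$, the tangent hyperplane $\Pi$ at $e$, and a small $\delta>0$. Consider an $m$-dimensional catenoid centred at $e$ and symmetric about $\Pi$. As its waist shrinks, its two halves converge in $C^2$ to $\Pi$ over the annulus $\{\delta\le|z-e|\le2\delta\}\subset\Pi$. Cutting off the two graphs there, we obtain two copies of $\Pi$ joined by a neck that lies in $B_{3\delta}(e)$ and has $|H|\le\delta$. The inversion $z\mapsto-e+4(z+e)/|z+e|^2$ fixes $e$ and maps $\Pi\cup\{\infty\}$ onto $\esse^m$. By the transformation law of principal curvatures, the image of the neck has mean curvature of length at most
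\[
\tfrac14|z+e|^2\,|H|+\tfrac12|z+e|\le1+O(\delta).
\]

Now take copies $S_1,S_2,\dots$ of $\esse^m$, and join $S_j$ to $S_{j+1}$ in this way at $(-1)^je$, with $\delta=\delta_j\to0$. The resulting immersed hypersurface is complete, $\lim\varphi=\esse^m$ and $H_\infty=1$. Points of $\esse^m$ have zero capacity, so there are functions supported in the unmodified part of $S_j$ whose Rayleigh quotients tend to $0$. Hence $\inf\sigma_\ess(-\Delta)=0$, and the outer terms of \eqref{eq_sharp} both equal $m^2/4$.
\end{example}

For Proposition \ref{prop_disk} we use Theorem 1.1 of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL}: \emph{a conformal minimal immersion of class $C^1$ from a compact bordered Riemann surface to $\R^3$ is a uniform limit of continuous maps that are complete conformal minimal immersions of the interior.} We alternate it with the familiar device of attaching a disk along an arc.

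\begin{proof}[Proof of Proposition \ref{prop_disk}]
Let $\Bo\subset\R^3$ be a closed flat unit disk. We construct smooth closed Jordan domains $D_j\subset\C$ with $D_j\subset\operatorname{int}D_{j+1}$, conformal minimal immersions $\varphi_j$ defined near $D_j$, connected open sets $U_j\supset\Bo$, and numbers $\eps_j>0$. Start with $D_0=\emptyset$, $\eps_0=1$, a ball $U_0\supset\Bo$, the closed unit disk $D_1$, and an isometry $\varphi_1\colon D_1\to\Bo$. We require:
\begin{itemize}
\item[$(1_j)$] $\varphi_j(\overline{D_j\setminus D_{j-1}})\subset U_{j-1}$;
\item[$(2_j)$] if $j\ge2$, there are a closed disk $Q_j$ disjoint from $D_{j-1}$ and a closed Jordan domain $D_j'$ with $D_{j-1}\cup Q_j\subset D_j'\subset\operatorname{int}D_j$, such that in the metric induced by $\varphi_j$ we have $\dist(0,\partial D_j')>j$ and $\lambda_1(Q_j)<\lambda_1(\Bo^2)+1/j$.
\end{itemize}

Suppose that $D_j$, $\varphi_j$ and $U_{j-1}$ are given. By interior estimates for harmonic functions, there is $\eps_j\in(0,\eps_{j-1}/2]$ such that every harmonic map defined near $D_j$, and within $2\eps_j$ of $\varphi_j$ on $D_j$, satisfies $(1_j)$ and, if $j\ge2$, is an immersion on $D_j'$ satisfying $(2_j)$.

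Attach a horizontal segment $\alpha$ to a rightmost point of $D_j$, and a closed unit disk $Q_{j+1}$, by its leftmost point, to the other end of $\alpha$. On $K=D_j\cup\alpha\cup Q_{j+1}$ define $g$ as follows. It is $\varphi_j$ on $D_j$, and an isometry onto $\Bo$ on $Q_{j+1}$. On $\alpha$ it is a regular $C^1$ curve in $U_{j-1}$ that matches these two maps to first order at the endpoints. The set $C_j=g(\partial D_j\cup\alpha)$ is compact and has finite length. We can therefore choose $r_j\in(0,1/j)$ so that
\[
U_j:=B_{r_j}(\Bo\cup C_j)\subset U_{j-1}
\]
and $\overline{B_{r_j}(C_j)}$ is covered by balls whose squared radii have sum less than $2^{-j}$. The set $U_j$ is connected, because $\Bo\cup C_j$ is.

On the two disks, $\Phi=g_x-ig_y$ is holomorphic with values in the punctured null quadric of $\C^3$. Extend it continuously to $\alpha$ as $g_x-iY$, with $Y\perp g_x$ and $|Y|=|g_x|$. Since $K$ is simply connected, we can write
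\[
\Phi=\big(a^2-b^2,\ i(a^2+b^2),\ 2ab\big),
\]
where $(a,b)\colon K\to\C^2\setminus\{0\}$ is continuous, and holomorphic in the interior. As $\C\setminus K$ is connected, Mergelyan's theorem approximates $a$ and $b$ uniformly on $K$ by polynomials. If $\tilde\Phi$ is the corresponding null map, then $\tilde g=g(0)+\operatorname{Re}\int_0^z\tilde\Phi$ is a conformal minimal immersion near $K$, as close to $g$ on $K$ as we wish.

Apply the theorem of \cite{ADFL} to $\tilde g$ on a thin neighbourhood $\tilde D$ of $K$ that is a smooth closed Jordan domain, and call the result $\varphi_{j+1}$. If $\tilde D$ is thin enough and both approximations are close enough, then
\[
|\varphi_{j+1}-\varphi_j|<\eps_j\ \text{ on }D_j,\qquad\varphi_{j+1}\big(\overline{\tilde D\setminus D_j}\big)\subset U_j,\qquad\lambda_1(Q_{j+1})<\lambda_1(\Bo^2)+\frac1{j+1}.
\]
By completeness, $(1_{j+1})$ and $(2_{j+1})$ hold for sufficiently large $D_{j+1}'$ and $D_{j+1}$ in $\operatorname{int}\tilde D$. This closes the induction.

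The union $M=\bigcup_jD_j$ is an open topological disk. On it $\varphi_j$ converges to a conformal harmonic map $\varphi$, with $|\varphi-\varphi_j|\le2\eps_j$ on $D_j$. Thus $\varphi$ is a minimal immersion satisfying every $(1_j)$ and $(2_j)$. It is bounded and complete, and $\inf\sigma_\ess(-\Delta)\le\lambda_1(\Bo^2)$ by \eqref{eq_persson}. Since $\varphi(M\setminus D_j)\subset U_j$, each point of $\lim\varphi\setminus\Bo$ lies in $\overline{B_{r_j}(C_j)}$ for all large $j$. Hence $\haus^2(\lim\varphi\setminus\Bo)=0$.

Finally, no non-trivial finite group acts freely on a disk, so a non-trivial covering map defined on $M$ has infinite fibres. If $\varphi$ factored through one, we would have $\varphi(M)\subset\lim\varphi$, and hence $\haus^2(\varphi(M)\setminus\Bo)=0$. As $\varphi$ is an immersion and $\Bo$ is closed, this means $\varphi(M)\subset\Bo$. That is impossible, since a local isometry from a complete surface to a plane is onto.
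\end{proof}

\subsection*{Open problems}

\begin{itemize}
\item[$(1)$] Let $\gamma_m$ be the largest constant such that $\inf\sigma_\ess(-\Delta)\ge\gamma_m\haus^m(\lim\varphi)^{-2/m}$ for all bounded \emph{minimal} immersions $M^m\to\R^n$. Theorem \ref{teo_sharp} and Proposition \ref{prop_disk} give
\[
4\pi\le\gamma_2\le\pi\lambda_1(\Bo^2)<5.79\,\pi,
\]
and we have not been able to close this gap. Is $\gamma_m$ the Faber--Krahn constant $\lambda_1(\Bo^m)|\Bo^m|^{2/m}$?
\item[$(2)$] Suppose that $m\ge2$ and that the second inequality in \eqref{eq_sharp} is an equality between finite positive numbers. Must $\lim\varphi$ be a round sphere, up to an $\haus^m$-null set?
\end{itemize}

\end{document}
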